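\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\overline{\mathfrak{f}}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\RP}{\mathbf{G}}
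\newcommand{\RV}{\mathbf{V}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Rationally stable vectors in Moy--Prasad filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split simple group over a nonarchimedean local field $k$ with residue field $\ff$. A linear functional on a Moy--Prasad quotient of positive depth induces to a finite sum of supercuspidal representations exactly when it is $\ff$-stable, that is, when it satisfies the Hilbert--Mumford condition for all cocharacters defined over $\ff$. We determine all points of the building and all depths at which such a functional exists, with no assumption on $k$.

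This extends the classification of stable vectors by Reeder--Yu and Fintzen--Romano to the full range in which their construction gives supercuspidal representations, and no extension of $k$ is needed. The list contains points attached to no regular element of the Weyl group. It depends on $\ff$ only through explicit exceptions in characteristic two and over $\bF_3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a nonarchimedean local field whose residue field $\ff=\bF_q$ has characteristic $p$, and let $G$ be an absolutely simple split group over $k$. When $p$ is small, $G(k)$ has supercuspidal representations that the constructions of Adler and Yu (\cite{Adler,Yu}) miss. Reeder and Yu (\cite{RY}) obtain some of them by inducing a character of a Moy--Prasad subgroup. Their input is a stable vector in the dual of the first filtration quotient, and for large $p$ they found the points of the building at which such vectors exist. Fintzen and Romano proved that the answer is the same for all $p$ (\cite[Theorem~4.2]{FR}), and Fintzen extended this to a large class of non-split groups (\cite{Fintzen}). The last two results concern vectors over an algebraic closure $\fb$, so they give representations only after an unramified extension of $k$.

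Stability is more than the construction needs. Fam (\cite{Fam}) showed that it suffices to impose the Hilbert--Mumford condition on the cocharacters defined over $\ff$. He used such \textit{$\ff$-stable} vectors in type $B_n$, with $q=2$, to obtain epipelagic representations that do not come from stable vectors. The weaker condition is also necessary (Proposition~\ref{Prop-induction}). The range of the construction is therefore the set of points that carry $\ff$-stable vectors. In this paper we determine this set, for every $k$ and every step of the filtration.

Let $\sA$ be the apartment of a split maximal torus $T$, with a hyperspecial point as origin, and let $\Phi$ be the root system and $W$ the Weyl group. For $x\in\sA$ and $r>0$, the reductive quotient $\RP_x$ of the parahoric subgroup $G(k)_{x,0}$ acts on
\[
\RV_{x,r}=G(k)_{x,r}/G(k)_{x,r+}
\]
and on its dual $\check\RV_{x,r}$. The first quotient is $\RV_x=\RV_{x,r(x)}$, where $r(x)$ is the least positive value of an affine root at $x$. We write $x\sim y$ if $x$ and $y$ are conjugate under the group generated by $W$ and the translations by coweights. An integer is \textit{elliptic regular} if it is the order of an elliptic $\bZ$-regular element of $W$.

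Table~\ref{Table} attaches a point $x_m$ to certain pairs $(\Phi,m)$ with $m\geq2$. We call a pair \textit{allowed} if it occurs in the table and is not excluded by the last column. Here $\check\rho$ is the half-sum of the positive coroots and $\check\omega_1$ is the first fundamental coweight. The symbol $[J]$ denotes the point at which the simple affine roots indexed by $J$ take the value $1/m$ and the others vanish.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l}
$\Phi$ & $m$ & $x_m$ & excluded if\\ \hline
any & elliptic regular & $\check\rho/m$ & $\Phi=D_n$, $m=n$, $q=2$\\ \hline
$A_{n-1}$ & $m\mid n$, $m<n$ & $\check\rho/m$ & \\
$B_n$ & $m\mid n$, $m$ odd & $\check\rho/m$ & $p=2$\\
$B_n$ & $m\mid 2n-2$, $m>2$ even & $\check\rho/m+(\frac12-\frac1m)\check\omega_1$ & \\
$C_n$ & $m\mid n$, $m$ odd & $\check\rho/m$ & \\
$D_n$ & $m\mid n$, $m<n$ odd & $\check\rho/m$ & $n=2m$, $q\leq3$\\
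$D_n$ & $m\mid n-1$ & $\check\rho/m$ & \\
$D_n$ & $m\mid n-2$, $m>2$ even & $\check\rho/m+(\frac12-\frac1m)\check\omega_1$ & \\ \hline
$E_6$ & $2$; $4$ & $[2]$; $[0,4]$ & \\
$E_7$ & $3$; $4$; $7$ & $[3]$; $[4]$; $[0,4,6]$ & $m=7$, $p=2$\\
$E_7$ & $8$; $9$ & $[1,4,6]$; $[0,1,4,6]$ & \\
$E_8$ & $9$; $14$ & $[4,7]$; $[1,4,6,8]$ &
\end{tabular}
\caption{The points $x_m$. The first row is the list of \cite{RY,FR}.}\label{Table}
\end{table}

\begin{Thm}\label{main-thm}
Let $x\in\sA$. Then $\check\RV_x$ contains an $\ff$-stable vector if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $x\sim x_m$ for an allowed pair $(\Phi,m)$;
\item[(b)] $x$ is hyperspecial, and $p\neq2$ in case $G=\SO_{2n+1}$, $n\geq1$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor-main}
For every allowed pair $(\Phi,m)$, some character of $G(k)_{x_m,1/m}$ induces to a finite direct sum of supercuspidal epipelagic representations of $G(k)$ of depth $1/m$.
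\end{Cor}

For example, we obtain such representations of depths $\frac14$ and $\frac18$ in type $E_7$, and of depths $\frac19$ and $\frac1{14}$ in type $E_8$, over every $k$. None of these denominators is the order of a regular element of $W$. See Remark~\ref{Rem-main} for a comparison with other constructions.

Theorem~\ref{main-thm} is a special case of a classification in all depths. For $y\in\sA$ put $\Phi_y=\{\al\in\Phi\mid\al(y)\in\bZ\}$.

\begin{Thm}\label{Thm-all}
Let $x\in\sA$ and $r>0$. Then $\check\RV_{x,r}$ contains an $\ff$-stable vector if and only if $r$ is rational, say $r=d/m$ in lowest terms, $\Phi_{mx}$ has the same rank as $\Phi$, and the following holds.
\begin{enumerate}
\item[(a)] If $m\geq2$, then for every irreducible component $\Sigma$ of $\Phi_{mx}$ the pair $(\Sigma,m)$ is allowed, and the orthogonal projection $x_\Sigma$ of $x$ to the span of $\check\Sigma$ satisfies $x_\Sigma\sim dx_m$. Here $\sim$ and $x_m$ refer to $\Sigma$.
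\item[(b)] If $m=1$, then we are in neither of the following cases:
\begin{enumerate}
\item[(i)] $p=2$, $G=\SO_{2n+1}$ with $n\geq1$, and $\Phi_x$ contains a short root;
\item[(ii)] $q=2$, $G=\Spin_{2n+1}$ with $n\geq3$, and $\Phi_x$ has type $2A_1+B_{n-2}$.
\end{enumerate}
\end{enumerate}
\end{Thm}

We follow \cite{FR} in lifting vectors to characteristic zero, where the theory of graded Lie algebras (\cite{Vinberg,RLYG}) applies. This gives necessary conditions. Unlike stability, however, $\ff$-stability does not descend from characteristic zero, as the exceptions for $p=2$ show. Existence therefore needs separate arguments. We count points for the first row of the table, and we construct vectors for the other rows. The vectors in type $A$ are the familiar minimal elements (see \cite{BK}). Non-split groups are not treated.

\textbf{Structure of the paper.} Section~\ref{section-GIT} contains the general invariant theory, and Section~\ref{section-MP} relates it to compact induction. Integral depths are treated in Section~\ref{section-integral}. In Section~\ref{section-Vinberg} we use graded Lie algebras to settle existence for the first row of the table and to find the necessary conditions in the exceptional types. Section~\ref{section-classical} treats the classical types, and Section~\ref{section-E} constructs the remaining vectors in type $E$. The theorems are deduced in Section~\ref{section-proof}.

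\textbf{Conventions and notation.} Reductive groups are connected, and simple groups may have a finite center. The root datum of $G$ is $(X,\Phi,\check X,\check\Phi)$. Simple roots are numbered as in Bourbaki, with $0$ for the affine node. In Table~\ref{Table} we take $n\geq2,2,3,4$ in types $A,B,C,D$. The roots of $B_1=A_1$ count as short. We write $\Fr$ for the $q$-power Frobenius. If a group $H$ acts on a vector $v$, then $H_v$ denotes the identity component of the reduced stabilizer.

\section{Lifting and counting vectors}\label{section-GIT}

Let $H$ be a reductive group over $\ff$ and $V$ a finite-dimensional representation of $H$. A cocharacter $\mu$ of $H$ determines a parabolic subgroup $P(\mu)$, with unipotent radical $R(\mu)$. We say that $\mu$ \textit{destabilizes} $v$ if $\mu$ is nontrivial and $\lim_{t\to0}\mu(t)v$ exists. A vector is \textit{stable} if it has closed orbit and finite stabilizer, or equivalently if no cocharacter over $\fb$ destabilizes it. A vector in $V(\ff)$ is \textit{$\ff$-stable} if no cocharacter defined over $\ff$ destabilizes it.

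We use two facts that hold over every algebraically closed field. If $Hv$ is closed, then $H_v$ is reductive (\cite{Ric77}). If a torus $S\subset H$ fixes $v$, then $Hv$ is closed if and only if $Z_H(S)v$ is closed (Luna's criterion; see \cite[Theorem~C]{Ric82}). Hence for $v\in V^S$,
\begin{equation}\label{eqn-Luna}
v\text{ is stable for }Z_H(S)/S\iff Hv\text{ is closed and }S\text{ is a maximal torus of }H_v.
\end{equation}

\begin{Lemma}\label{Lemma-torus}
Let $v\in V(\ff)$.
\begin{enumerate}
\item[(a)] If $Hv$ is not closed, then some $\ff$-cocharacter destabilizes $v$ with limit outside $Hv$.
\item[(b)] If $Hv$ is closed, then every $\ff$-cocharacter $\mu$ that destabilizes $v$ is conjugate under $R(\mu)(\ff)$ to a cocharacter of $H_v$.
\item[(c)] The vector $v$ is $\ff$-stable if and only if $Hv$ is closed and $H_v$ is an anisotropic torus.
\end{enumerate}
\end{Lemma}

\textbf{Proof.}
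Part (a) is due to Kempf (\cite[Section~4]{Kempf}). In (b) the limit lies in $Hv$. By \cite[Theorem~3.3]{BMRT}, applied over $\fb$, and \cite[Theorem~3.1]{BMRT}, it equals $gv$ with $g\in R(\mu)(\ff)$. Thus $g^{-1}\mu g$ fixes $v$. Part (c) follows, because an anisotropic reductive group over a finite field is a torus. \qed

\begin{Lemma}\label{Lemma-lift}
Let $\sH$ be a split reductive group over $\bZ$, with split maximal torus $\sT$, acting on a free $\bZ$-module $\sV$ of finite rank. Put $H=\sH_\ff$, and let $v\in\sV_\ff$ be $\ff$-stable. Then some vector in $\sV_\bC$ has closed orbit and has as its connected stabilizer a torus $S\subset\sT_\bC$ of dimension $\dim H_v$. Moreover, some element of the Weyl group of $\sH$ preserves $S$ and fixes no nonzero character of $S$.
\end{Lemma}

\textbf{Proof.}
Choose a maximal $\ff$-torus containing the anisotropic torus $H_v$, and conjugate it over $\fb$ to $\sT_{\fb}$. Then $H_v$ becomes $\sS_{\fb}$ for a subtorus $\sS\subset\sT$, and the action of Frobenius on characters becomes the required Weyl group element. The vector $v$ becomes a vector $v'\in\sV^{\sS}_{\fb}$, which is stable for $Z_\sH(\sS)/\sS$ by (\ref{eqn-Luna}).

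Lift $v'$ to a vector of $\sV^\sS$ over the integers of the maximal unramified extension of $\bQ_p$. By \cite[Lemma~2.2]{FR} the lift is stable for $Z_\sH(\sS)/\sS$ over $\overline\bQ_p\simeq\bC$. Its $\sH_\bC$-orbit is therefore closed. Its stabilizer contains $S=\sS_\bC$, and has dimension at most $\dim S$ by semicontinuity. \qed

\medskip
By the \textit{type} of $(H,V)$ we mean the root datum of $H$ with respect to a maximal $\ff$-torus, together with the Galois action on it and the multiset of weights of $V$. Let $N(H,V)$ be the number of stable vectors in $V(\ff)$.

\begin{Lemma}\label{Lemma-count}
The number $N(H,V)$ is the value at $q$ of a rational function that depends only on the type of $(H,V)$.
\end{Lemma}

\textbf{Proof.}
Let $\sB(H)$ be the vector building of $H$ over $\ff$. Its points are the real cocharacters $\mu$ of maximal split tori, taken up to conjugation by $P(\mu)(\ff)$. The roots and the weights of $V$ cut $\sB(H)$ into finitely many relatively open cones. For $v\in V(\ff)$, let $D_v$ be the set of those $\mu$ with respect to which $v$ has only nonnegative weights. It is a closed union of cones, and it meets every apartment in a convex set. Put $e(v)=\sum_{C\subset D_v}(-1)^{\dim C}$. This equals $1-\chi(D_v^1)$, where $D_v^1$ is the unit sphere of $D_v$. Summing over $v$ gives
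\begin{equation}\label{eqn-first}
\sum_{v\in V(\ff)}e(v)=\sum_C(-1)^{\dim C}\,[H(\ff):P(C)(\ff)]\,q^{\dim V_{C\geq0}}.
\end{equation}
Here $C$ runs over the cones in a closed chamber, and $V_{C\geq0}$ is the sum of the weight spaces that are nonnegative on $C$. The right side is a polynomial in $q$ that depends only on the type.

Suppose that $Hv$ is not closed, and take $\mu$ as in Lemma~\ref{Lemma-torus}(a). Then $D_v$ contains no point opposite to $\mu$. Otherwise $g\mu g^{-1}$ would fix $v$ for some $g\in R(\mu)$, and $\lim\mu(t)v=g^{-1}v$ would lie in $Hv$. So $D_v^1$ contracts along geodesics to the direction of $\mu$ (cf.\ \cite[Section~2.2]{Serre}), and $e(v)=0$.

Suppose that $Hv$ is closed. The map $\sB(H_v)\to\sB(H)$ is injective, since any two points lie in a common apartment. Its image is $D_v$, by Lemma~\ref{Lemma-torus}(b) and the density of rational points. Write $\epsilon(\cdot)$ for $(-1)^{\ff\text{-rank}}$. The Solomon--Tits theorem gives $e(v)=\epsilon(H_v)|H_v(\ff)|_p$. This is the sum of $\epsilon(S)$ over all maximal $\ff$-tori $S$ of $H_v$, as one sees by evaluating \cite[(7.14.1)]{DL} at the identity. By (\ref{eqn-Luna}) we conclude that
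\begin{equation}\label{eqn-second}
\sum_{v\in V(\ff)}e(v)=\sum_S\epsilon(S)\,N(Z_H(S)/S,V^S),
\end{equation}
where $S$ runs over all $\ff$-tori of $H$.

The term $S=1$ is $N(H,V)$. In the other terms we may sum instead over pairs $S\subset T'$, with $T'$ a maximal $\ff$-torus, provided that we divide by the number $q^{\dim Z_H(S)-\dim T'}$ of maximal $\ff$-tori of $Z_H(S)$. The number of $T'$ in a given conjugacy class is a polynomial in $q$ determined by the type. A subtorus $S\subset T'$ contributes only if it is the identity component of an intersection of kernels of weights of $V$. So the possible $S$, and the types of the pairs $(Z_H(S)/S,V^S)$, are determined by the type of $(H,V)$ and the class of $T'$. The lemma now follows from (\ref{eqn-first}) and (\ref{eqn-second}) by induction on the rank. \qed

\section{Moy--Prasad quotients and compact induction}\label{section-MP}

Let $\fg_\bZ$ be the Lie algebra of the Chevalley group scheme of $G$, with Chevalley basis vectors $e_\al$. Let $\sH_x$ be the split reductive subgroup scheme with root datum $(X,\Phi_x,\check X,\check\Phi_x)$. For $r\in\bR$, let $\sV_{x,r}\subset\fg_\bZ$ be spanned by the $e_\al$ with $\al(x)\in r+\bZ$, together with the Lie algebra of the maximal torus if $r\in\bZ$. For $r>0$, the action of $\RP_x$ on $\RV_{x,r}$ is the base change to $\ff$ of the adjoint action of $\sH_x$ on $\sV_{x,r}$. The identification sends $e_\al$ to the class of $\varpi^{r-\al(x)}e_\al$, where $\varpi$ is a uniformizer (see \cite[Section~3]{FR} and \cite{Fintzen}). In particular, the existence of $\ff$-stable vectors depends only on $r$ modulo $\bZ$ and on $x$ up to $\sim$.

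Fix a nontrivial character $\psi$ of $\ff$. For $\lam\in\check\RV_{x,r}(\ff)$, form the compactly induced representation
\[
\pi_{x,r}(\lam)=\ind_{G(k)_{x,r}}^{G(k)}(\psi\circ\lam).
\]
For $r=r(x)$, the ``if'' part of the following statement is due to Reeder and Yu when $\lam$ is stable (\cite[Proposition~2.4]{RY}), and to Fam in general (\cite{Fam}).

\begin{Prop}\label{Prop-induction}
The representation $\pi_{x,r}(\lam)$ is a finite direct sum of irreducible supercuspidal representations if and only if $\lam$ is $\ff$-stable. In that case all summands have depth $r$.
\end{Prop}

\textbf{Proof.}
By Mackey's formula, all proper Jacquet modules of $\pi_{x,r}(\lam)$ vanish if and only if $\psi\circ\lam$ is nontrivial on $R(k)\cap G(k)_{x,r}$ for the unipotent radical $R$ of every proper parabolic $k$-subgroup. These $R$ are the groups $gR(\mu)g^{-1}$ with $g\in G(k)_{x,0}$ and $0\neq\mu\in\check X$. Let $\bar g$ be the image of $g$ in $\RP_x(\ff)$. The image of $R(k)\cap G(k)_{x,r}$ in $\RV_{x,r}$ is the sum of the positive weight spaces of $\bar g\mu\bar g^{-1}$. The character $\psi\circ\lam$ is trivial on this subspace exactly when $\bar g\mu\bar g^{-1}$ destabilizes $\lam$. Every nontrivial $\ff$-cocharacter of $\RP_x$ has this form, so the Jacquet modules vanish if and only if $\lam$ is $\ff$-stable.

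The center of $G$ is finite, so a finitely generated representation with vanishing Jacquet modules is a finite direct sum of irreducible supercuspidal representations (\cite{BZ}). Finally, an $\ff$-stable $\lam$ is nonzero with closed orbit, hence semistable. The statement on depth follows from \cite[Proposition~4.3, Theorem~5.2]{MP}. \qed

\section{Integral depth}\label{section-integral}

If $r\in\bZ$, then $\check\RV_{x,r}$ is the coadjoint representation of $\RP_x$. Let $H$ be any split reductive group over $\ff$, with character lattice $X_H$. An element of its Weyl group is \textit{elliptic} if it fixes no nonzero element of $X_H$. We call $\xi\in X_H\otimes\fb$ \textit{cuspidal} if $\langle\xi,\check\al\rangle\neq0$ for every coroot $\check\al$, and $\Fr\xi=u\xi$ for some elliptic $u$.

\begin{Lemma}\label{Lemma-coadjoint}
The geometric orbits in $\Lie(H)^*$ that contain an $\ff$-stable vector are the orbits of the cuspidal elements, extended by zero on the root spaces.
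\end{Lemma}

\textbf{Proof.}
Over $\bC$, the stabilizer of a vector with closed coadjoint orbit has maximal rank. So if $\lam$ is $\ff$-stable, then $H_\lam$ is an anisotropic maximal torus, by Lemmas~\ref{Lemma-torus} and~\ref{Lemma-lift}. The anisotropic maximal tori are those of type $u$ with $u$ elliptic. The rational functionals fixed by such a torus correspond to the $\xi$ with $\Fr\xi=u\xi$, and their orbits are closed by (\ref{eqn-Luna}). The root group of $\al$ fixes $\xi$ if and only if $\langle\xi,\check\al\rangle=0$. Now apply Lemma~\ref{Lemma-torus}(c). \qed

\medskip
For $l\geq1$, choose $z\in\fb$ such that $z^2$ generates the group $\bF_{q^l}^\times$, and put
\begin{equation}\label{eqn-xi}
\xi^{(l)}=(z,z^q,\dots,z^{q^{l-1}}).
\end{equation}
The squares of the entries are distinct and nonzero. Since $z^{q^l}=-z$, Frobenius acts on $\xi^{(l)}$ as a negative $l$-cycle.

Let $\Sigma$ be an irreducible root system with weight lattice $\Lambda$ and coweight lattice $\check\Lambda$. The \textit{trace} of $\xi\in\Lambda\otimes\fb$ is its image in $(\Lambda/\bZ\Sigma)\otimes\fb$. The Weyl group acts trivially on this space, so cuspidal elements have $\ff$-rational trace. If $p=2$ and $\Sigma=B_n$, the trace is given by $\langle\xi,\check\al\rangle$ for any short root $\al$.

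\begin{Lemma}\label{Lemma-trace}
Every $\tau\in(\Lambda/\bZ\Sigma)\otimes\ff$ is the trace of a cuspidal element, except for $\tau=0$ when $p=2$ and $\Sigma=B_n$, $n\geq1$.
\end{Lemma}

\textbf{Proof.}
The field $\bF_{q^l}$ has a generator over $\ff$ with any prescribed trace, unless $l=p=2$ and the trace is zero. Indeed, for $l\geq3$ there are $q^{l-1}$ elements of given trace and fewer than $2q^{\lfloor l/2\rfloor}$ non-generators, and the cases $l\leq2$ are clear. The conjugates of such a generator settle type $A$, and also type $C_n$ for $p=2$ and $n\geq3$. For odd $p$ the trace is always zero in types $B_n$, $C_n$ and $D_n$, and we take $\xi^{(n)}$, $\xi^{(n)}$ and $(\xi^{(n-1)},0)$, respectively.

Let $p=2$ and $\Sigma=B_n$ or $D_n$. The coroot lattice consists of the $v\in\bZ^n$ with even sum. For $c\in\ff$ and $z_1,\dots,z_n\in\fb$, define
\[
\textstyle\langle\xi,v\rangle=\sum z_iv_i+c\cdot\frac12\sum v_i .
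\]
The $i$th sign change replaces $z_i$ by $z_i+c$. The functional $\xi$ is nonzero on all coroots if the elements $z_i^2+cz_i$ are distinct and, in type $B$, $c\neq0$. For each $l$ there is $z$ such that $z^{q^l}=z+c$ and $z^2+cz$ generates $\bF_{q^l}$ over $\ff$. For $c\neq0$, take $(z/c)^2+z/c$ to be a generator of absolute trace one. The coordinates $z,z^q,\dots,z^{q^{l-1}}$ then form a negative $l$-cycle. In type $B_n$ we use one cycle of length $n$, and the trace is $c$. In type $D_n$ we use cycles of lengths $n-1$ and $1$. The trace is given by $c$ and, for even $n$, by $\langle\xi,(1,\dots,1)\rangle$. The latter can be prescribed by adding an element of $\ff$ to $z_n$.

Let $\Sigma$ be exceptional of rank $n$, and let $u$ be a Coxeter element, of order $h$. By Lang's theorem there is $\xi_0$ of trace $\tau$ with $\Fr\xi_0=u\xi_0$. Consider the elements $\xi_0+\eta$, where $\eta$ runs over the group of those $\eta\in\Hom(\check\Lambda,\fb)$ with $\Fr\eta=u\eta$. They all have trace $\tau$. The coroots form $n$ orbits of size $h$ under $u$ (\cite{Kostant}), and $\xi_0+\eta$ vanishes on all of an orbit as soon as it vanishes on one member. For a given orbit, the $\eta$ for which this happens form the empty set or a coset of a subgroup of index $q^\delta$, where $\delta$ is the dimension of the span of the orbit in $\check\Lambda/p\check\Lambda$.

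In type $E$, nonzero coweights have squared length at least $4/3$. Hence coroots are nonzero modulo $p\check\Lambda$, and non-proportional coroots are incongruent. So $q^\delta>h/2\geq n$, and the $n$ cosets do not cover the group. In types $G_2$ and $F_4$ we take $\xi_0=0$. Here $\delta\geq1$. In type $F_4$ with $p\leq3$ we even have $\delta\geq2$, because $t^4-t^2+1$ has no root in $\bF_p$. Thus $q^\delta\geq n$, and $n$ subgroups of index at least $n$ do not cover the group. \qed

\begin{Prop}\label{Prop-integral}
Theorem~\ref{Thm-all} holds for $r\in\bZ$.
\end{Prop}

\textbf{Proof.}
By Lemma~\ref{Lemma-coadjoint} we must decide whether $X\otimes\fb$ contains a cuspidal element for $\RP_x$. Elliptic elements exist only if $\Phi_x$ has full rank, which we now assume. Let $\Lambda$ be the weight lattice of $\Phi_x$. A cuspidal element of $\Lambda\otimes\fb$ comes from $X\otimes\fb$ if and only if its trace, taken on each component, is the trace of an element of $X\otimes\ff$. In that case it has a cuspidal preimage by Lang's theorem.

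By Lemma~\ref{Lemma-trace}, cuspidal elements therefore exist when $p$ is odd. Let $p=2$, and pick a short root $\al_i$ in each component of $\Phi_x$ of type $B_j$, $j\geq1$. Cuspidal elements exist if and only if some $\eta\in X\otimes\ff$ satisfies $\langle\eta,\check\al_i\rangle\neq0$ for all $i$.

A coroot lies in $2\check X$ exactly when $G=\SO_{2n+1}$ and the root is short. This gives case (i). Otherwise the linear forms $\check\al_i$ are nonzero, and $\eta$ exists if there are at most two of them. The affine Dynkin diagrams leave two more cases. If $\Phi=D_4$ and $\Phi_x=4A_1$, take for $\eta$ the root at the central node. If $G=\Spin_{2n+1}$ and $\Phi_x=2A_1+B_{n-2}$, the three coroots $e_1-e_2$, $e_1+e_2$, $2e_3$ are the nonzero vectors of a plane in $\check X/2\check X$. Then $\eta$ exists if and only if $q>2$, which gives case (ii). \qed

\section{Vinberg gradings and rational stability}\label{section-Vinberg}

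In Sections~\ref{section-Vinberg}--\ref{section-E} we assume that $m\geq2$ and $\Phi_{mx}=\Phi$, and we write $\check\RV=\check\RV_{x,1/m}$. This space is a sum of root spaces, so we may replace $G$ by any isogenous group with the same root system. Together, these three sections prove the following.

\begin{Prop}\label{Prop-key}
The space $\check\RV$ contains an $\ff$-stable vector if and only if $(\Phi,m)$ is allowed and $x\sim x_m$.
\end{Prop}

Let $G_\bC$ be the adjoint complex group with root system $\Phi$ and Lie algebra $\fg$. Put $\zeta=e^{2\pi i/m}$ and $\theta=\exp(-2\pi ix)\in T_\bC$. The conjugacy class of $\theta$ determines $x$ up to $\sim$. Let $\fg_i$ be the $\zeta^i$-eigenspace of $\theta$, and let $G_0$ be the connected centralizer of $\theta$. Then $(G_0,\fg_1)$ is the complex fiber of $(\sH_x,\check\sV_{x,1/m})$. The closed orbits in $\fg_1$ are those of the semisimple elements (\cite{Vinberg}).

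We recall some results of Springer (\cite[Theorems~3.4 and~4.2]{Springer}). The maximal members among the $\zeta$-eigenspaces of elements of $W$ are all conjugate, and their dimension is the number of degrees of $W$ divisible by $m$. The number $m$ is \textit{regular} if they contain regular vectors. In that case the elements with a regular $\zeta$-eigenvector form one conjugacy class. Their fixed spaces have dimension equal to the number of exponents divisible by $m$, and $m$ is elliptic regular if this number is zero. The elliptic regular numbers are as follows (\cite[Section~7]{RLYG}):
\[
\begin{array}{l}
A_{n-1}:\ n;\qquad B_n,C_n:\ \text{the even divisors of }2n;\\
D_n:\ \text{the even divisors of }n,\text{ and the integers }(2n-2)/a\text{ with }a\text{ odd};\\
G_2:\ 2,3,6;\qquad F_4:\ 2,3,4,6,8,12;\qquad E_6:\ 3,6,9,12;\\
E_7:\ 2,6,14,18;\qquad E_8:\ 2,3,4,5,6,8,10,12,15,20,24,30.
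\end{array}
\]

\subsection{Elliptic regular numbers}

\begin{Lemma}\label{Lemma-ellreg}
Let $m$ be elliptic regular and $x=\check\rho/m$. Then $\check\RV(\ff)$ contains a stable vector, unless $\Phi=D_n$, $m=n$ and $q=2$.
\end{Lemma}

\textbf{Proof.}
By \cite[Corollary~14]{RLYG}, $\fg_1$ has stable vectors. They are its regular semisimple elements, and $\theta$ acts on the centralizer of one of them as an elliptic regular element $w\in W$. Let $\fc$ be the $\zeta$-eigenspace of $w$, let $a=\dim\fc$, and let $C$ be the centralizer of $w$ in $W$. Then $\fg_1/\!/G_0=\fc/C$ by \cite{Vinberg} and \cite[Theorem~3.5]{Panyushev}. The set $\fc^\circ$ of regular vectors in $\fc$ is the complement of the reflecting hyperplanes of $C$ (\cite{DeLo}). So the stable locus maps onto $\fc^\circ/C$, and each fiber is one orbit with finite stabilizers.

These statements remain true after reduction at almost all primes of a suitable number field. For the residue fields $\bF_q$ of these primes, Lang's theorem shows that each rational fiber has $|\RP_x(\bF_q)|$ points. Moreover, Frobenius acts by $q^i$ on the $i$th cohomology group of the hyperplane complement $\fc^\circ$. Hence
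\begin{equation}\label{eqn-Betti}
N(\RP_x,\check\RV)=|\RP_x(\bF_q)|\sum_i(-1)^ib_iq^{a-i},
\end{equation}
where the $b_i$ are the Betti numbers of $\fc^\circ/C$. By Lemma~\ref{Lemma-count}, (\ref{eqn-Betti}) holds for all prime powers $q$.

The groups $C$ are known (\cite{Springer,RLYG}). For $\Phi=D_n$ and $m\mid n$ we have $C=G(m,2,a)$ with $a=2n/m$ even. In the other cases $C$ is cyclic, or $G(m,1,a)$, or $W$, or a Shephard--Todd group $G_j$ with $j\in\{5,8,9,10,16,25,26,31,32\}$. The Betti numbers are computed in \cite{Lehrer}; see also \cite{DPR}. The last nonzero one equals $1$ for all these groups, except for $G(m,2,a)$ with $m>2$. When it equals $1$, the sum in (\ref{eqn-Betti}) is a power of $q$ times an integer congruent to $\pm1$ modulo $q$, so it is nonzero. In the remaining case the Betti numbers are $1,2,\dots,2,3,2$, or $1,3,2$ if $a=2$. The sum is then $(q-1)\bigl(\frac{q^a-1}{q+1}-1\bigr)$, which vanishes only for $a=q=2$. \qed

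\subsection{Necessary conditions in the exceptional types}

By Lemma~\ref{Lemma-lift}, the existence of an $\ff$-stable vector implies the following condition, which does not involve $\ff$.
\begin{enumerate}
\item[(E)] There is a semisimple $Y\in\fg_1$ whose connected stabilizer in $G_0$ is a torus $S\subset T_\bC$, and there is $u\in W(\Phi_x)$ that preserves $S$ and fixes no nonzero character of $S$.
\end{enumerate}
Assume (E), and choose the data with $\dim S$ minimal. Let $\fm$ be the centralizer of $Y$ in $\fg$, a $\theta$-stable Levi subalgebra with $\fm_0=\Lie S$.

\begin{Lemma}\label{Lemma-Levi}
\begin{enumerate}
\item[(a)] $\dim\fg_0=\frac1m\dim(\fg/\fm)+\dim S$.
\item[(b)] Consider an orbit of $\theta$ on the simple ideals of $\fm$, of length $e$. Its members are isomorphic to some $\mathfrak{sl}_n$, on which $\theta^e$ acts as conjugation by the matrix of an $n$-cycle. Moreover $en$ is a proper divisor of $m$.
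\item[(c)] Let $\theta$ act on a $\theta$-stable Cartan subalgebra $\fh\subset\fm$ as $w\in W$. Then the $\zeta$-eigenspace $\fc$ of $w$ is maximal, and its centralizer is $\fm$.
\end{enumerate}
\end{Lemma}

\textbf{Proof.}
The map $\ad Y$ gives $S$-equivariant isomorphisms $\fg_i/\fm_i\to\fg_{i+1}/\fm_{i+1}$. This proves (a). It also shows that the characters of $S$ satisfy $\ch\fm_i=\ch\fg_i-\ch\fg_0+\dim S$. Since $u$ is represented in $G_0$, each $\ch\fm_i$ is invariant under $u$.

In particular, the weights of $S$ on $\fm_1$ add up to zero. A general $Y'\in\fm_1$ therefore has closed $S$-orbit, so it is semisimple. Its centralizer lies in $\fm$, because $\ad Y'$ is invertible on $\fg/\fm$. Its connected stabilizer is thus the identity component of the kernel of $S$ on $\fm_1$, which $u$ preserves. By minimality, $S$ acts trivially on $\fm_1$.

Consider the affine functions $\beta+i$, where $i\in\bZ$ and $\beta$ is a nonzero weight of $S$ on $\fm_i$. They form an affine root system, with one irreducible component for each orbit as in (b). None of them vanishes at the origin. Let $\beta_j+i_j$ be the simple affine roots of the alcove that contains the origin. On each component, the $i_j$ are the Kac coordinates of $\theta^e$, viewed as an automorphism of order dividing $m/e$ (\cite[Chapter~8]{Kac}).

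The element $u$ permutes the simple affine roots, and the sum of the $\beta_j$ over a $u$-orbit is zero. The gradients of a proper subset of the nodes of a component are linearly independent, so every $u$-orbit is a union of components. The automorphism group of each component is then transitive on its nodes. This forces the component to have type $A_{n-1}^{(1)}$, with all $i_j$ equal to $m/en$. We have $i_j\neq1$ because $S$ acts trivially on $\fm_1$. This proves (b).

Let $W_\fm$ be the Weyl group of $\fm$. By (b), the eigenvalues on $\fh\cap[\fm,\fm]$ of an element of $wW_\fm$ have order less than $m$. Hence all elements of $wW_\fm$ have the same $\zeta$-eigenspace $\fc$, which is central in $\fm$ and contains $Y$. The centralizer of $\fc$ is therefore $\fm$. Any element of $W$ that acts on $\fc$ by $\zeta$ lies in $wW_\fm$, so $\fc$ is maximal. \qed

\begin{Lemma}\label{Lemma-unique}
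Let $\Phi$ be exceptional. If $x$ satisfies (E), then $(\Phi,m)$ occurs in Table~\ref{Table}, and $x$ is determined by $m$ up to $\sim$.
\end{Lemma}

\textbf{Proof.}
We will use that all lifts of an elliptic Weyl group element to a semisimple group are conjugate. The number $m$ divides a degree of $W$, since otherwise $\fm=\fg$, against Lemma~\ref{Lemma-Levi}(b).

\textit{Non-regular $m$.} The roots of $\fm$ are the roots orthogonal to all Galois conjugates of $\fc$. Up to conjugacy, these conjugates span the same space as the following parabolic subsystem $\Sigma$.
\[
\begin{array}{c|ccccc}
\Phi&E_6&E_7&E_7&E_8&E_8\\
m&5&5,10&4,8,12&7,14&9,18\\ \hline
\Sigma&A_4&A_4&D_4&A_6&E_6\\
\text{type of }\fm&A_1&A_2&3A_1&A_1&A_2
\end{array}
\]
Indeed, in each case some element of $W$ has only primitive $m$th roots of unity as eigenvalues on the span of $\Sigma$, and the resulting eigenspace has the maximal dimension. For $D_4$ we use that $W$ induces all automorphisms of $\Sigma$. In the other cases we take an element of $\pm W(\Sigma)$.

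Lemma~\ref{Lemma-Levi}(b) excludes $m=5,7,10$, because $n\nmid m$. It also excludes $m=18$, because $wW_\fm$ then contains an element acting as $-1$ on $A_2$. Let $m=4,8,9$ or $14$. Then $\theta$ has no nonzero fixed vector in the center of $\fm$. By Lemma~\ref{Lemma-Levi}(b) we can choose $\fh$ so that $w^e$ acts as an $n$-cycle on each simple ideal. The elements of $wW_\fm$ with this property are elliptic and form one $W_\fm$-conjugacy class. So $\theta$ is unique up to conjugacy. The case $(E_7,12)$ is treated below.

\textit{Regular $m$, and $(E_7,12)$.} Take for $\fh$ the centralizer of $S$ in $\fm$, which is a Cartan subalgebra (\cite[Lemma~8.1]{Kac}). Let $L$ be the centralizer of $S$ in $G_\bC$. Then $\theta\in L$, and $w$ is elliptic for $L_\der$. For regular $m$ the class of $w$ is determined by $m$, so uniqueness follows once we know that $\theta\in L_\der$. This is clear if $m$ is elliptic regular. In the other cases $L$ is a proper Levi subgroup with as many degrees divisible by $m$ as $G_\bC$, and for regular $m$ we also know $\dim S$. This leaves
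\[
\begin{array}{c|cccc}
\Phi&E_6&E_6&E_7&E_7\\
m&2,4&8&3,9,12&7\\ \hline
\text{type of }L&D_4&D_5&E_6&A_6
\end{array}
\]

In type $E_6$, the torus $S$ has a minuscule cocharacter, which is not conjugate to its negative. So no power of $u$ acts on $S$ by inversion. This excludes $m=8$. For $m=2,4$ it shows that $u$ has order three on the two-dimensional torus $S$, so $1+u+u^2=0$ on $L/L_\der$. The image of $\theta$ in $L/L_\der$ is fixed by $u$. It is thus killed by both $3$ and $m$, and $\theta\in L_\der$.

In type $E_7$, pass to the simply connected cover, with Levi subgroup $\tilde L$ and a lift $\tilde\theta$ of $\theta$. The element $u$ fixes $\tilde\theta$ and inverts $\tilde L/\tilde L_\der\simeq\bG_m$. So $\tilde\theta$ maps to $\pm1$. The nontrivial central element of the cover maps to $-1$, because the center of $\tilde L_\der$ has odd order. Hence again $\theta\in L_\der$.

It remains to exclude $(E_7,12)$. Here $w$ is a Coxeter element of $E_6$, so $\theta$ is conjugate to $\check\rho_L(\zeta)$ (\cite{Kostant}). Each of the two $27$-dimensional summands of $\fg/\Lie L$ has three weights that vanish on $\check\rho_L$. Thus $\dim\fg_0\geq13$. But Lemma~\ref{Lemma-Levi}(a) gives $\dim\fg_0=120/12+1=11$. \qed

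\medskip
If $x_m$ carries an $\ff$-stable vector for at least one finite field $\ff$, then it satisfies (E), and so it is the point of Lemma~\ref{Lemma-unique}. In the exceptional types, Proposition~\ref{Prop-key} therefore follows from Lemmas~\ref{Lemma-ellreg} and~\ref{Lemma-unique} and from Lemmas~\ref{Lemma-pencil}--\ref{Lemma-cyclic} below.

\section{The classical types}\label{section-classical}

Let $U$ be the standard representation over $\ff$. In type $A_{n-1}$, the point $x$ defines a $\bZ/m\bZ$-grading of $U$, and $\check\RV=\bigoplus_i\Hom(U_i,U_{i-1})$. A vector $\lam$ is $\ff$-stable if and only if it preserves no proper nonzero graded subspace. Such a $\lam$ is invertible, so all $U_i$ have the same dimension. This means that $m\mid n$ and $x\sim\check\rho/m$. Conversely, in this case any invertible $\lam$ for which $\lam^m|_{U_0}$ has irreducible characteristic polynomial is $\ff$-stable.

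\subsection{Types $B$, $C$ and $D$: necessary conditions}

In types $B$ and $D$, let $Q$ be the quadratic form on $U$ and $B$ its polar form. In type $C$, let $B$ be the symplectic form. A subspace is \textit{singular} if $Q$, respectively $B$, vanishes on it. Give a vector of weight $\epsilon$ the degree $m\epsilon(x)$ modulo $m$. The degrees are all integers or all in $\frac12+\bZ$. For odd $m$ we may assume that they are integers, after translating $x$ by a coweight. The form $B$ pairs $U_i$ with $U_{-i}$. Put $n_i=\dim U_i=n_{-i}$.

In every characteristic, $\Lie(\SO(U))^*$ is the space of alternating forms on $U$, and $\Lie(\Sp(U))^*$ is the space of quadratic forms. In the latter case we write $\lam(y,z)$ for the polar form of $\lam$. The space $\check\RV$ consists of the homogeneous forms that pair $U_i$ with $U_{1-i}$. An \textit{obstruction} for $\lam\in\check\RV(\ff)$ is a nonzero graded singular subspace $F\subset U$ such that $\lam(F,F^\perp)=0$ and, in type $C$, $\lam|_F=0$.

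\begin{Lemma}\label{Lemma-obstruction}
The form $\lam$ is $\ff$-stable if and only if it has no obstruction. The same holds for the ungraded coadjoint representation.
\end{Lemma}

\textbf{Proof.}
If $\mu$ destabilizes $\lam$, let $F$ be the subspace of $U$ of highest $\mu$-weight $j>0$. Then $F^\perp$ is the sum of the spaces of weight greater than $-j$, so $F$ is an obstruction. Conversely, given an obstruction $F$, choose a graded singular subspace $F'$ in duality with it. The cocharacter with weights $1$, $-1$, $0$ on $F$, $F'$, $(F+F')^\perp$ destabilizes $\lam$. \qed

\medskip
In types $C$ and $D$ we can write $\lam(y,z)=B(Yy,z)$, with $Y$ skew-adjoint of degree $-1$. For homogeneous $y$,
\begin{equation}\label{eqn-cyclic}
B(Y^iy,Y^jy)=\pm B(z,z)\ \text{ or }\ \pm\lam(z,z),\qquad z=Y^{\lfloor(i+j)/2\rfloor}y.
\end{equation}
Suppose that $m$ is even, and that the degrees are integers in type $C$ or non-integers in type $D$. Then the quadratic form $\lam$, respectively $Q$, vanishes on all homogeneous vectors. By (\ref{eqn-cyclic}), $\ff[Y]y$ is an obstruction for every homogeneous $y\neq0$. So these gradings carry no $\ff$-stable vector.

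Now let $\lam$ be $\ff$-stable. In type $C$, a nonzero vector in $U_i\cap\rad\lam$ would span an obstruction unless $2i\equiv1$. So $n_i\leq n_{1-i}=n_{i-1}$ for all $i$. All $n_i$ are then equal, which means that $m\mid2n$ and $x\sim\check\rho/m$.

In types $B$ and $D$, the spaces $U_i\cap\rad\lam$ contain no singular line. They are therefore zero if $2i\not\equiv0$, and of dimension at most two otherwise. So $n_i\leq n_{i\pm1}$ in the first case, and $n_i\leq n_{i\pm1}+2$ in the second. With $a=\min n_i$, this gives
\[
n_i=a\ \ (2i\not\equiv0),\qquad n_0=a+b,\qquad n_{m/2}=a+b'\ \ (m\text{ even}),\qquad 0\leq b,b'\leq2 .
\]
We have $a\geq1$ because $\dim U\geq5$. If $m$ is odd, then $a$ is even, because $\lam$ is nondegenerate on $U_{(m+1)/2}$. If $m$ is even, then $a\equiv b'\pmod 2$, because $U_{m/2}$ is a sum of hyperbolic planes. The possibilities are:
\[
\begin{array}{l|l|l}
m\text{ odd}&b=0&D_n,\ m\mid n\\
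&b=1&B_n,\ m\mid n\\
&b=2&D_n,\ m\mid n-1\\ \hline
m\text{ even}&b,b'\leq1&m\text{ elliptic regular}\\
&\{b,b'\}=\{0,2\}&D_n,\ m\mid n-1\\
&\{b,b'\}=\{1,2\}&B_n,\ m\mid 2n-2,\ m>2\\
&b=b'=2&D_n,\ m\mid n-2,\ m>2.
\end{array}
\]
In each case $\Phi$ and $m$ determine the $n_i$, and these are the dimensions defined by the point $x_m$ in the corresponding row of Table~\ref{Table}. Since $U_0\neq0$, the $n_i$ determine $x$ up to $\sim$. It remains to decide existence for these gradings.

\subsection{Odd $m$}

Write $m=2s+1$ and $a=2l$. To give $\lam$ is to give a chain of maps $U_0\to U_{-1}\to\dots\to U_{-s}$ and a form on $U_{-s}$. Let $\lam_0$ be the pullback of this form to $U_0$. To give a graded singular subspace $F$ is to give a singular subspace $F_0\subset U_0$ and subspaces $F_{-j}\subset F'_{-j}\subset U_{-j}$ for $1\leq j\leq s$, where $F'=F^\perp$. A nonzero $F$ is an obstruction if and only if the chain preserves both $F$ and $F'$, $\lam(F_{-s},F'_{-s})=0$, and in type $C$ also $\lam|_{F_{-s}}=0$.

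An obstruction $F_0$ for $\lam_0$ thus gives one for $\lam$, by taking the images of $F_0\subset F'_0$. Conversely, suppose that the first map of the chain is surjective, that the others are bijective, and that the form on $U_{-s}$ is nondegenerate. In types $B$ and $D$ this holds for every $\ff$-stable $\lam$, and in all types every $\lam_0$ of rank $a$ arises in this way. Let $F$ be an obstruction for $\lam$. If $F_0=0$, then $F'_{-j}=U_{-j}$ for all $j$. This forces $F_{-s}=0$ and then $F=0$, which is impossible. So $F_0$ is an obstruction for $\lam_0$.

By Lemma~\ref{Lemma-coadjoint}, it therefore suffices to find a cuspidal element for $\Sp(U_0)$ or $\SO(U_0)$ with exactly $l$ nonzero coordinates. In types $B$ and $D$ this is also necessary. We use (\ref{eqn-xi}).
\begin{itemize}
\item In type $C$, take $\xi^{(l)}$.
\item For $b=1$, take $\xi^{(l)}$ if $p$ is odd. If $p=2$ there is no cuspidal element, because the coroots $2e_i$ vanish modulo $2$.
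\item For $b=2$, take $(\xi^{(l)},0)$.
\item For $b=0$, take $(\xi^{(l-1)},\xi^{(1)})$ if $l\geq3$. If $l=1$ there is no elliptic element. If $l=2$ the only elliptic element is $-1$. We then need nonzero $\xi_1,\xi_2$ with $\xi_i^q=-\xi_i$ and $\xi_1/\xi_2\neq\pm1$, and these exist if and only if $q>3$.
\end{itemize}
This agrees with Table~\ref{Table}.

\subsection{Even $m$}

Write $m=2s$. If $m$ is elliptic regular, then Lemma~\ref{Lemma-ellreg} gives an $\ff$-stable vector, except for $\Phi=D_n$, $m=n$, $q=2$. In that case all $n_i$ equal $2$, and an $\ff$-stable $\lam$ would have invertible $Y$. Each of the planes $U_0$ and $U_s$ has three lines, of which two are singular. So there is a singular line $\ff y\subset U_0$ such that $\ff Y^sy$ is singular. By (\ref{eqn-cyclic}), $B$ vanishes on $F=\ff[Y]y$. Hence $F_0=\ff y$ and $F_s=\ff Y^sy$, and $F$ is an obstruction. There is thus no $\ff$-stable vector.

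In the remaining cases $b$ or $b'$ equals $2$, and we construct an $\ff$-stable vector.

\textit{Odd $a$.} Then $b'=1$, $b=2$ and $m\geq4$. Write $U=K\perp U'$, where $K\subset U_0$ is an anisotropic plane. Up to rescaling $Q$ on $U'_0$, the space $U'$ carries the grading of the elliptic regular number $m$ in type $B_{n-1}$. Choose a stable form $\lam'$ on $U'$ over $\ff$ by Lemma~\ref{Lemma-ellreg}, and extend it to a form $\lam$ with $K\subset\rad\lam$. The radical of $\lam'$ meets $U_1$ trivially, hence also $U'_0$, as both have dimension $a$. So $\rad\lam$ contains no homogeneous singular line.

Let $F$ be an obstruction for $\lam$. Then $y\mapsto\lam(y,\cdot)$ embeds $F_i$ into $B(F_{i-1},\cdot)$ for every $i$. Going once around $\bZ/m\bZ$, we see that all these maps are bijective. In particular $B(F_0,\cdot)=\lam(F_1,\cdot)$ vanishes on $K$. So $F\subset U'$ is an obstruction for $\lam'$, a contradiction.

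\textit{Even $a$.} After shifting the grading by $s$, we may assume that $b=2$. Write $U_0=K\perp A$ and $U_s=K'\perp A'$, where $K$ and $K'$ are anisotropic of dimensions $2$ and $b'$, and $B$ is nondegenerate on $A$ and $A'$. If $p=2$ and $b'=1$, then $K'=\rad B$.

We claim that there is a linear isomorphism $g:A\to A'$, with adjoint $g^*$, such that $g^*g$ preserves no nonzero singular subspace of $A$. For odd $p$, identify $A$ and $A'$ with $\bF_{q^a}$, with the bilinear forms $\Tr(cyz)$ and $\Tr(c'yz)$. Only the square classes of $c$ and $c'$ are prescribed. So we can arrange that $c'/c$ is a generator of $\bF_{q^a}^\times$ or the square of one. For $g=1$, the operator $g^*g=c'/c$ is then irreducible.

For $p=2$, the space $A$ is non-split. With $a=2l$, we may identify it with $\bF_{q^{2l}}$ and $Q(y)=\Tr_{\bF_{q^l}/\ff}(y^{1+q^l})$. Let $c$ generate $\bF_{q^l}^\times$. The form $B(cy,z)$ is symplectic, as is $B|_{A'}$, so there is $g$ with $g^*g=c$. The invariant subspaces are the $\bF_{q^l}$-subspaces, and no $\bF_{q^l}$-line is singular. This proves the claim.

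Choose isomorphisms $A\to U_{-1}\to\dots\to U_{1-s}\to A'$ with composite $g$. They define a form $\lam(y,z)=B(Yy,z)$ in $\check\RV(\ff)$. Here $Y$ vanishes on $K\oplus K'$, it is invertible on $U'=A\oplus A'\oplus\bigoplus_{2i\not\equiv0}U_i$, and $Y^m=\pm g^*g$ on $A$. Let $F$ be an obstruction. Then $\tilde F=F+\rad B$ is $Y$-stable, so it is the sum of its intersections with $K\oplus K'$ and $U'$. The space $\tilde F\cap A=F\cap A$ is zero by the choice of $g$. Hence $\tilde F\cap U'=0$ and $F\subset K\oplus K'$. This is impossible, since $F$ is graded and singular.

This proves Proposition~\ref{Prop-key} in the classical types.

\section{Constructing vectors in type $E$}\label{section-E}

Let $x=[J]$ be one of the nine points in the last block of Table~\ref{Table}. The derived group of $\RP_x$ is a quotient of a product of special linear groups, and $\check\RV=\bigoplus_{j\in J}\check\RV_j$. Here $\check\RV_j$ is the minuscule module given by the neighbors of the node $j$ in the affine diagram.

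Up to a positive multiple, a cocharacter $\mu$ of $\RP_x$ is the product of a central cocharacter and cocharacters $\mu_A,\mu_B,\dots$ of the factors $\SL(A),\SL(B),\dots$. The central part is determined by its weights $c_j$ on the $\check\RV_j$. These satisfy the single relation $\sum_{j\in J}a_jc_j=0$, where the $a_j$ are the coefficients of the highest root and $a_0=1$.

Let $\dim B=\dim C\geq2$, and view the elements of $B\otimes C$ as square matrices. We use two observations, in which all data are defined over $\ff$.
\begin{enumerate}
\item[(M1)] If $M$ is invertible and $t^c\mu_B(t)\mu_C(t)M$ has a limit, then $c\geq0$. If $c=0$, then the limit is invertible, and $\mu_B$ is trivial if and only if $\mu_C$ is.
\item[(M2)] If the binary form $\det(yM+zM')$ is irreducible over $\ff$, and both $M$ and $M'$ have a limit under $\mu_B\mu_C$, then $\mu_B$ and $\mu_C$ are trivial.
\end{enumerate}
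The first follows by taking determinants. For the second, (M1) shows that $M'M^{-1}$ has a limit under conjugation by $\mu_B$. It therefore preserves the flag defined by $\mu_B$. But its characteristic polynomial is irreducible.

\begin{Lemma}\label{Lemma-pencil}
If $(\Phi,m)$ is $(E_6,4)$, $(E_7,4)$, $(E_7,8)$, $(E_7,9)$, $(E_8,9)$ or $(E_8,14)$, then $\check\RV$ contains an $\ff$-stable vector.
\end{Lemma}

\textbf{Proof.}
We have $\check\RV_4=A\otimes B\otimes C$ with $\dim A=2$ and $\dim B=\dim C=n$. The other summands are as follows. The spaces $D$ and $D'$ are standard modules of further factors $\SL_n$.
\[
\begin{array}{c|c|l}
(\Phi,m)&n&\text{other summands}\\ \hline
(E_6,4)&3&\check\RV_0=A\\
(E_7,4)&4&\text{none}\\
(E_7,8)&2&\check\RV_1=B\otimes D,\quad\check\RV_6=C\otimes D'\\
(E_7,9)&2&\check\RV_0=\ff,\quad\check\RV_1=A,\quad\check\RV_6=C\otimes D\\
(E_8,9)&3&\check\RV_7=C^*\otimes D\\
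(E_8,14)&2&\check\RV_1=A,\quad\check\RV_6=C\otimes D,\quad\check\RV_8=D\otimes D'
\end{array}
\]
Choose $\lam_4$ to be a pencil of matrices with irreducible determinant. Choose the other components to be invertible matrices, nonzero vectors or nonzero scalars.

Suppose that $\lam$ has a limit under an $\ff$-cocharacter $\mu$, and let $\pm s$, with $s\geq0$, be the weights of $\mu_A$. The components of $\lam_4$ along the two eigenlines of $\mu_A$ are invertible, so $c_4\geq s$ by (M1). For a summand $\check\RV_j=A$ we get $c_j\geq-s$, and in each case $a_j<a_4$. For all other summands $c_j\geq0$. The relation $\sum a_jc_j=0$ now forces $s=0$ and $c_j=0$ for all $j$. By (M2), $\mu_B$ and $\mu_C$ are trivial. By (M1), so are $\mu_D$ and $\mu_{D'}$. \qed

\begin{Lemma}\label{Lemma-seven}
If $(\Phi,m)=(E_7,7)$, then $\check\RV$ contains an $\ff$-stable vector if and only if $p\neq2$.
\end{Lemma}

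\textbf{Proof.}
With $A,B,C$ of dimension two and $D$ of dimension three, we have
\[
\check\RV_0=D,\qquad\check\RV_4=\Hom(D,A\otimes B),\qquad\check\RV_6=B\otimes C,\qquad c_0+4c_4+2c_6=0.
\]
Write $\lam=(v,f,g)$. The determinant is an invariant quadratic form on $A\otimes B$, and its polar form identifies $\bigwedge^3(A\otimes B)$ with $A\otimes B$. Put $M=\bigwedge^3f$ and $M'=f(v)$. These two matrices are orthogonal, and their central weights are $3c_4$ and $c_0+c_4$.

If $p$ is odd, choose $\lam$ so that $g$ is invertible and $M,M'$ form an orthogonal basis of an anisotropic plane. Suppose that $\lam$ has a limit under $\mu$. By (M1), the numbers $3c_4$, $c_0+c_4$ and $2c_6$ are nonnegative, so they all vanish. Then $\mu_A$, $\mu_B$ and $\mu_C$ are trivial by (M2) and (M1). So is $\mu_D$, because $f$ is injective.

Let $p=2$, and let $\lam\in\check\RV(\ff)$ be arbitrary. By the relation among the $c_j$, a cocharacter of $\GL(D)$ with determinant $t^c$ defines, up to a multiple, a cocharacter of $\RP_x$. It acts naturally on $v$ and $f$, and with weight $c/2$ on $g$. If $g$ is not invertible, a cocharacter of $\SL(C)$ destabilizes $\lam$. If $f$ is not injective, we use the cocharacter of $\GL(D)$ with weight $1$ on $\ker f$ and weight $0$ on a complement.

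Now let $g$ be invertible and $f$ injective. The form $\det(yM+zM')=y^2\det M+z^2\det M'$ has a nontrivial zero over $\ff$. So $M$ and $M'$ are both triangular in suitable bases, and both have a limit under a nontrivial $\mu_A\mu_B$. Pull back the weight filtration of $A\otimes B$ along $f$, and split it by a cocharacter of $\GL(D)$. Then $v$ and $f$ have limits. The number $c$ is the filtration degree of $M$, so $c\geq0$. Choose $\mu_C$ such that $\mu_B\mu_C$ fixes $g$. The product of these cocharacters destabilizes $\lam$. \qed

\begin{Lemma}\label{Lemma-cyclic}
If $(\Phi,m)$ is $(E_6,2)$ or $(E_7,3)$, then $\check\RV$ contains an $\ff$-stable vector.
\end{Lemma}

\textbf{Proof.}
Put $l=6/m$. The group $\RP_x$ is a quotient of $\SL_m\times\SL_6$, and $\check\RV=\ff^m\otimes\bigwedge^l\ff^6$. Since this module is minuscule, we may identify it with $\sV_{x,-1/m}\otimes\ff\subset\fg_\bZ\otimes\ff$. Let $T'\subset\RP_x$ be an anisotropic maximal torus for which Frobenius cyclically permutes the standard weights $\delta_i$ ($i\in\bZ/m\bZ$) and $\epsilon_i$ ($i\in\bZ/6\bZ$) of the two factors. It then cyclically permutes the six weights
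\[
\beta_i=\delta_i+\epsilon_i+\dots+\epsilon_{i+l-1}
\]
of $\check\RV$. For each residue class $j$ modulo $l$, the roots $\beta_i$ with $i\equiv j$ form an affine diagram of type $A_{m-1}$, and different classes are orthogonal. They generate a subsystem $\Sigma$ of type $3A_1$ or $2A_2$. It is parabolic, since it lies in no larger simply laced system of the same rank. No root of $\RP_x$ lies in $\Sigma$, and none is orthogonal to all $\beta_i$.

Take a nonzero vector $Y_0$ of weight $\beta_0$ over $\bF_{q^6}$, and put $Y=\sum_{i=0}^5\Fr^iY_0\in\check\RV(\ff)$. Let $S$ be the identity component of $\bigcap\ker\beta_i$. Its centralizer in $\RP_x$ is $T'$, and $Y$ is stable for $T'/S$. So the orbit of $Y$ is closed by (\ref{eqn-Luna}).

The component of $Y$ in the $j$th factor $\mathfrak{sl}_m$ is a cyclic matrix, whose $m$th power is a scalar $y_j\neq0$. Consider an $S$-weight space of $\fg_\bZ\otimes\fb$ that contains a root space of $\RP_x$. Its composition factors under $\SL_m^l$ are tensor products of trivial, standard and dual standard modules. None of them is trivial, since the center of $\SL_m^l$ acts on the weight space by a nontrivial character. The eigenvalues of $\ad Y$ on this space are therefore sums $\sum_{j\in I}\pm y_j^{1/m}$ with $I\neq\varnothing$.

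We can rescale $Y_0$ so that none of these sums vanishes. For $m=2$ we have $y_j=y_0^{q^j}$, and rescaling multiplies $y_0$ by an arbitrary element of $\bF_{q^3}^\times$. Take $y_0=z^2$, where $z$ generates a normal basis of $\bF_{q^3}$ over $\ff$. For $m=3$, rescaling multiplies $y_1/y_0$ by an arbitrary $(q+1)$th root of unity. As $q+1\geq3$, we can arrange that $y_1\neq\pm y_0$.

The Lie algebra of $(\RP_x)_Y$ is now centralized by $S$. Hence $(\RP_x)_Y\subset T'$, and $Y$ is $\ff$-stable by Lemma~\ref{Lemma-torus}(c). \qed

\medskip
This completes the proof of Proposition~\ref{Prop-key}.

\section{Rationally stable vectors in all depths}\label{section-proof}

\textbf{Proof of Theorem~\ref{Thm-all}.}
Suppose that $\check\RV_{x,r}$ contains an $\ff$-stable vector. Then $0$ lies in the interior of the convex hull of the weights. So some positive integral combination of roots $\al$ with $\al(x)\in r+\bZ$ vanishes, and $r$ is rational. Write $r=d/m$ in lowest terms. The case $m=1$ is Proposition~\ref{Prop-integral}.

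Let $m\geq2$. The roots of $\RP_x$ and the weights of $\RV_{x,r}$ lie in $\Phi_{mx}$. If $\Phi_{mx}$ has smaller rank than $\Phi$, then a nontrivial split torus acts trivially, and there is no $\ff$-stable vector. Otherwise $(\RP_x,\check\RV_{x,r})$ is, up to a central isogeny, the product of the corresponding pairs for the components $\Sigma$ and the points $x_\Sigma$. A vector is $\ff$-stable if and only if all its components are.

Choose $d'$ with $dd'\equiv1\pmod m$. By the description in Section~\ref{section-MP}, the pair attached to $(x_\Sigma,d/m)$ is the pair attached to $(d'x_\Sigma,1/m)$. By Proposition~\ref{Prop-key}, it has an $\ff$-stable vector if and only if $(\Sigma,m)$ is allowed and $d'x_\Sigma\sim x_m$. The last condition is equivalent to $x_\Sigma\sim dx_m$. \qed

\medskip
\textbf{Proof of Theorem~\ref{main-thm} and Corollary~\ref{Cor-main}.}
An $\ff$-stable vector is semistable. If $\check\RV_x$ contains one, then $r(x)=1/m$ and $\Phi_{mx}=\Phi$ for some integer $m\geq1$ (\cite[Lemma~3.1]{RY}, \cite[Section~3.1]{FR}). Theorem~\ref{Thm-all} gives (a) if $m\geq2$, and (b) if $m=1$.

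Conversely, let $x$ satisfy (a), or (b) with $m=1$. Then $\check\RV_{x,1/m}$ contains an $\ff$-stable vector by Theorem~\ref{Thm-all}. In particular it is nonzero, so $r(x)=1/m$. This proves the theorem, and the corollary follows from Proposition~\ref{Prop-induction}. \qed

\begin{Rem}\label{Rem-main}
A stable vector in $\check\RV_x$ gives representations of depth $1/m$ with $m$ elliptic regular (\cite[Theorem~4.2]{FR}). So outside the first row of Table~\ref{Table}, the representations of Corollary~\ref{Cor-main} do not arise from a stable vector at any point. If $p\mid m$, they do not arise from \cite{Yu} either, because the depths obtained there have denominator prime to $p$. Both statements apply, for instance, to $E_6(\bQ_2)$ in depths $\frac12$ and $\frac14$, to $E_7(\bQ_2)$ in depths $\frac14$ and $\frac18$, to $E_8(\bQ_3)$ in depth $\frac19$, and to $E_8(\bQ_2)$ and $E_8(\bQ_7)$ in depth $\frac1{14}$.
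\end{Rem}

\begin{thebibliography}{BMRT13}

\bibitem[Adl98]{Adler} J.~D. Adler, \textit{Refined anisotropic $K$-types and supercuspidal representations}, Pacific J. Math. \textbf{185} (1998), 1--32.

\bibitem[BMRT13]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \textit{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673.

\bibitem[BZ76]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \textit{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[BK93]{BK} C.~J. Bushnell and P.~C. Kutzko, \textit{The admissible dual of $GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, Princeton University Press, 1993.

\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \textit{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

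\bibitem[DL95]{DeLo} J.~Denef and F.~Loeser, \textit{Regular elements and monodromy of discriminants of finite reflection groups}, Indag. Math. \textbf{6} (1995), 129--143.

\bibitem[DPR]{DPR} J.~M. Douglass, G.~Pfeiffer and G.~R\"ohrle, \textit{Invariants and semi-invariants in the cohomology of the complement of a reflection arrangement}, arXiv:2009.12847.

\bibitem[Fam26]{Fam} Y.~Fam, \textit{Exceptional supercuspidal representations in small residue characteristic}, arXiv:2602.14121.

\bibitem[Fin21]{Fintzen} J.~Fintzen, \textit{On the Moy--Prasad filtration}, J. Eur. Math. Soc. \textbf{23} (2021), 4009--4063.

\bibitem[FR17]{FR} J.~Fintzen and B.~Romano, \textit{Stable vectors in Moy--Prasad filtrations}, Compos. Math. \textbf{153} (2017), 358--372.

\bibitem[Kac90]{Kac} V.~G. Kac, \textit{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kem78]{Kempf} G.~R. Kempf, \textit{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

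\bibitem[Kos59]{Kostant} B.~Kostant, \textit{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Leh04]{Lehrer} G.~I. Lehrer, \textit{Rational points and cohomology of discriminant varieties}, Adv. Math. \textbf{186} (2004), 229--250.

\bibitem[MP94]{MP} A.~Moy and G.~Prasad, \textit{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem[Pan05]{Panyushev} D.~I. Panyushev, \textit{On invariant theory of $\theta$-groups}, J. Algebra \textbf{283} (2005), 655--670.

\bibitem[RLYG12]{RLYG} M.~Reeder, P.~Levy, J.-K. Yu and B.~H. Gross, \textit{Gradings of positive rank on simple Lie algebras}, Transform. Groups \textbf{17} (2012), 1123--1190.

\bibitem[RY14]{RY} M.~Reeder and J.-K. Yu, \textit{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014), 437--477.

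\bibitem[Ric77]{Ric77} R.~W. Richardson, \textit{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem[Ric82]{Ric82} R.~W. Richardson, \textit{On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. \textbf{25} (1982), 1--28.

\bibitem[Ser05]{Serre} J.-P. Serre, \textit{Compl\`ete r\'eductibilit\'e}, Ast\'erisque \textbf{299} (2005), 195--217.

\bibitem[Spr74]{Springer} T.~A. Springer, \textit{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Vin76]{Vinberg} E.~B. Vinberg, \textit{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976), 463--495.

\bibitem[Yu01]{Yu} J.-K. Yu, \textit{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\end{thebibliography}

\end{document}
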